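\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cO{{\cal O}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cN{{\cal N}}
\def\cV{{\cal V}}
\DeclareMathOperator*{\res}{res}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip=15pt

\centerline{{\LARGE \textbf{Integrable multidimensional systems}}}
\vspace{0.3cm}
\centerline{{\LARGE \textbf{related to elliptic curves}}}

\vskip1cm \hfill
\begin{minipage}{13.5cm}
\baselineskip=15pt {\bf Abstract}

For all $n>m\ge 1$ we construct a determined $(m+2)$-dimensional system of
hydrodynamic type with $(m+1)(n+1)$ fields. Its coefficients are theta
functions, and its Lax pair has a spectral parameter on a varying elliptic
curve. These systems form commuting hierarchies, from which every
nondegenerate dispersionless Lax representation with an elliptic spectral
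curve is induced. The elliptic hypergeometric systems of Odesskii and Sokolov
are cut out of the case $m=1$ by one linear relation, and they have half of
its functional freedom. As an application we prove their conjecture on the
general solution of the systems of defect $k$.
\end{minipage}

\newpage \tableofcontents \newpage

\section{Introduction}

In \cite{os2} Odesskii and Sokolov attached to an elliptic curve with marked
points $u_0=0,u_1,\dots,u_n$ a family of integrable systems of hydrodynamic type
\begin{equation}\label{gen}
\sum_{p=1}^{d}\sum_j a^p_{ij}({\bf u})\,u_{j,x_p}=0
\end{equation}
with $d=3$. The fields are the marked points and the modular parameter $\tau$.
Each system is the compatibility condition of two Hamilton--Jacobi equations.
Their right-hand sides, the pseudopotentials, are expressed through elliptic
hypergeometric functions. The family depends on an integer $k$, called the
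defect, and on constants that enter through the quantity
\begin{equation}\label{hyp}
\eta=s_1u_1+\dots+s_nu_n+r\tau+\eta_0 .
\end{equation}
This construction extends the rational one \cite{os1} and the genus one part
of Krichever's universal Whitham hierarchy \cite{kr}. It was carried over to
all genera in \cite{o1}; see also \cite{o2}. Dynamical elliptic curves appear
in dispersionless limits of soliton hierarchies as well \cite{sz}. All these
hierarchies are built from three-dimensional systems with Hamiltonian Lax
vector fields.

For a rational spectral curve neither restriction is needed. The
Manakov--Santini system \cite{ms} has a non-Hamiltonian Lax pair, and there are
analogous hierarchies in all dimensions \cite{bog,bk}. In dimensions three and
four they describe all Einstein--Weyl and all self-dual conformal structures
\cite{dfk}; see \cite{fk} for the higher flows.

In this paper we remove both restrictions for elliptic curves, while staying in
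the class (\ref{gen}). The idea is to drop the relation (\ref{hyp}) and let
$\eta$ be an independent field. Put
\begin{equation}\label{theta}
\theta(z)=\sum_{\alpha\in\Z}(-1)^{\alpha}e^{2\pi i(\alpha z+\frac{\alpha(\alpha-1)}{2}\tau)},
\qquad \rho=\frac{\theta'}{\theta},\qquad
\Phi(z,\eta)=\frac{\theta'(0)\,\theta(z-\eta)}{\theta(z)\,\theta(-\eta)},
\end{equation}
and $\Phi_{ab}=\Phi(u_a-u_b,\eta)$. The simplest of our hierarchies is
\begin{equation}\label{m1}
\begin{aligned}
&\sum_{b\ne a}e^{2\pi i v_b}\Big(\Phi_{ab}\,d(u_a-u_b)
 -\frac{\partial_\eta\Phi_{ab}}{2\pi i}\,d\tau\Big)\wedge dt_a\wedge dt_b=0,\\
&\sum_{b\ne a}e^{2\pi i v_b}\Big(\Phi_{ab}\,d(v_a-v_b)
 -\frac{\partial_\eta\Phi_{ab}}{2\pi i}\,d\eta\Big)\wedge dt_a\wedge dt_b=0.
\end{aligned}
\end{equation}
Here $a,b=0,\dots,n$ and $u_0=v_0=0$. The $2(n+1)$ fields $\tau,\eta,u_a,v_a$
depend on the times $t_0,\dots,t_n$. The equations contain no parameters and no
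hypergeometric functions. They are the case $m=1$ of a hierarchy $E(m,n)$
defined for all $n>m\ge1$.

The rest of the paper is arranged in five sections.

In Section 2 we introduce the differential forms from which $E(m,n)$ is built.

In Section 3 we define $E(m,n)$ and prove that it is equivalent to a Lax
representation in vector fields (Theorem 1). On a generic $(m+2)$-dimensional
subspace of the times it is a Cauchy--Kovalevskaya system (\ref{gen}) with
$d=m+2$ and $(m+1)(n+1)$ fields (Theorem 2).

In Section 4 we prove that the construction is universal: every elliptic Lax
foliation, in the sense of Definition 2, is induced from a solution of some
$E(m,n)$ (Theorem 3). We deduce that the flows commute and that the general
solution depends on $(m+1)(n+1)$ functions of $m+1$ variables (Theorem 4).

Section 5 concerns the hierarchies of \cite{os2}, with
$s_1+\dots+s_n\ne0$ and $s_{n-k+1},\dots,s_n\ne0$. We identify them, up to a
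change of independent variables, with the solutions of (\ref{m1}) that obey
(\ref{hyp}) (Theorem 5). We then show that the general solution of a system of
defect $k$ depends on $n+1-k$ functions of two variables (Theorem 6). For
$n+1<2k$ this was conjectured in \cite[Section 4]{os2}.

In Section 6 we construct $N$-component hydrodynamic reductions \cite{gt,fkh}
of (\ref{m1}). They depend on $3N$ functions of one variable, compared with
$2N$ in \cite{os2} (Theorem 7). For $m\ge2$ the word ``integrable'' refers only
to the Lax representation and the commuting flows.

Several of our tools are borrowed. Encoding a hierarchy in one decomposable
differential form goes back to \cite{kr,bk}. Describing a vector bundle by
points and directions is Tyurin's idea, applied to Lax equations in \cite{kr2}.
Section 4 follows the twistor method of Penrose and Hitchin \cite{pen,hit}.
For rational curves, coordinates defined by hypersurfaces in the twistor space
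were used by Kry\'nski \cite{kry}.

All functions are holomorphic, and all statements are local in the independent
variables.

\section{Elliptic Lax forms}

Let ${\rm Im}\,\tau>0$ and $\Gamma=\Z+\Z\tau$. We say that $f(\xi)$ has
{\it weight} $\kappa$ if
$$f(\xi+1)=f(\xi),\qquad f(\xi+\tau)=e^{2\pi i\kappa}f(\xi).$$
Such functions are the sections of a line bundle $\cO_\kappa$ of degree zero on
$\C/\Gamma$. If $\kappa\notin\Gamma$, this bundle has no cohomology. In that
case a meromorphic function of weight $\kappa$ is determined by its principal
parts, and these can be prescribed arbitrarily. The function $\Phi(z,\eta)$ has
weight $\eta$. Its only pole modulo $\Gamma$ is a simple one at $z=0$, with
residue 1. We shall also use the classical formulas
\begin{equation}\label{heat}
2\pi i\,\Phi_\tau+\Phi_{z\eta}=0,\qquad \rho(z+\tau)=\rho(z)-2\pi i,\qquad \rho'(-z)=\rho'(z).
\end{equation}

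Fix $n\ge m\ge1$. Our {\it fields} are
$$\tau,\qquad u_1,\dots,u_n,\qquad \eta_1,\dots,\eta_m,\qquad
w^j=(w^j_0:\dots:w^j_n)\in\PP^n,\quad j=1,\dots,m.$$
Their number is $(m+1)(n+1)$. Put $u_0=0$ and $\eta=\eta_1+\dots+\eta_m$. We
always assume that
\begin{equation}\label{adm}
u_a-u_b\ \ (a\ne b),\quad \eta_j-\eta_k\ \ (j\ne k),\quad \eta_j,\quad \eta,\quad \eta+\eta_j
\quad\mbox{do not lie in }\Gamma .
\end{equation}

Let the fields and the {\it times} $t_0,\dots,t_n$ be functions on a manifold
$M$. Let $\pi:\cC\to M$ be the corresponding family of curves $\C/\Gamma$, with
coordinate $\xi$. A form on $M$ that depends on $\xi$ is called
{\it horizontal}, and $d_M$ denotes the differential at constant $\xi$. Define
\begin{equation}\label{lam}
\lambda^j=\sum_{a=0}^n w^j_a\,\Phi(\xi-u_a,\eta_j)\,dt_a,\qquad
\Lambda=\lambda^1\wedge\dots\wedge\lambda^m,\qquad
\Lambda_a=\res_{\xi=u_a}\Lambda .
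\end{equation}
The residues of all $\lambda^j$ at $u_a$ are multiples of $dt_a$. Hence
$\Lambda$ has at most simple poles, $dt_a\wedge\Lambda_a=0$, and
$\Lambda=\sum_a\Phi(\xi-u_a,\eta)\Lambda_a$. Next, put
$$\varphi_a=\Phi(\xi-u_a,\eta)\,d(\xi-u_a)-\frac{1}{2\pi i}\Phi_\eta(\xi-u_a,\eta)\,d\tau$$
and define the {\it Lax form}
\begin{equation}\label{Om}
\Omega=\sum_{a=0}^n\varphi_a\wedge\Lambda_a=d\xi\wedge\Lambda-\Theta,
\end{equation}
where
\begin{equation}\label{Th}
\Theta=\sum_{a=0}^n\Big(\Phi(\xi-u_a,\eta)\,du_a
+\frac{1}{2\pi i}\Phi_\eta(\xi-u_a,\eta)\,d\tau\Big)\wedge\Lambda_a .
\end{equation}
Rescaling the homogeneous coordinates of $w^j$ multiplies $\lambda^j$ and
$\Omega$ by a function on $M$. This does not affect the equations below.

{\bf Proposition 1.} $\Theta$ is the only horizontal $(m+1)$-form with the
following properties. Its singularities modulo $\Gamma$ are at most simple
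poles at the points $u_a$, with residues $du_a\wedge\Lambda_a$, and
\begin{equation}\label{per}
\Theta(\xi+1)=\Theta(\xi),\qquad
\Theta(\xi+\tau)=e^{2\pi i\eta}\big(\Theta(\xi)+d\tau\wedge\Lambda(\xi)\big).
\end{equation}
The substitution $\xi\to\xi+\tau$ multiplies $\Omega$ by $e^{2\pi i\eta}$.

{\bf Proof.} The function $\Phi_\eta$ is regular at $z=0$, and
$\Phi_\eta(z+\tau)=e^{2\pi i\eta}(\Phi_\eta(z)+2\pi i\Phi(z))$. This gives the
listed properties. The difference of two forms with these properties is entire
of weight $\eta$, so it is zero. $\blacksquare$

{\bf Definition 1.} The fields and times on $M$ are {\it nondegenerate} if
$\Lambda(\xi)\ne0$ for all $\xi$ outside the poles and $\Lambda_a\ne0$ for all $a$.

Near $u_a$ we write $z=\xi-u_a$. For nondegenerate data some $w^j_a$ is nonzero,
say $w^1_a$. The forms
\begin{equation}\label{frame}
\tilde\lambda^1=z\lambda^1,\qquad
\tilde\lambda^j=\lambda^j-\frac{w^j_a}{w^1_a}\,\lambda^1\quad (j>1)
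\end{equation}
are regular at $z=0$. They are independent there, since their product is
$z\Lambda$. So the span of $\lambda^1(\xi),\dots,\lambda^m(\xi)$ extends to a
vector bundle of rank $m$ on the whole curve. The union of its fibres is an
irreducible cone $\Sigma_x\subset T^*_xM$ of dimension at most $m+1$. We call it
the {\it dispersion scroll}. For $m=1$ it is the cone over the dispersion curve.

{\bf Remark 1.} Generic fields are nondegenerate on $M=\C^{n+1}$ with
coordinates $t_a$. One example suffices. Take generic $u_a,\eta_j$, and let
$w^j_a\ne0$ exactly when $a\in\{j-1,j\}$ or $j=m<a$. Each nonzero maximal minor
of the matrix $(w^j_a\Phi(\xi-u_a,\eta_j))$ is then a product of entries. Every
column occurs in some such product, and every entry is absent from some such
product. At most one of the nonzero entries vanishes at a given $\xi$, and none
vanishes at a pole. This proves nondegeneracy. It persists on a subspace
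$W\subset\C^{n+1}$ exactly when the annihilator of $W$ meets $\Sigma_x$ only at
zero. This holds for generic $W$ of dimension at least $m+1$.

\section{Elliptic systems in $m+2$ dimensions}

The form $\Theta_a=\Theta-du_a\wedge\Lambda$ is regular at $\xi=u_a$. Put
\begin{equation}\label{Q}
Q^j=d_M\lambda^j\wedge\Lambda-\lambda^j_\xi\wedge\Theta
=(d_M\lambda^j+du_a\wedge\lambda^j_\xi)\wedge\Lambda-\lambda^j_\xi\wedge\Theta_a .
\end{equation}
The {\it system} $E(m,n)$ on $M$ is
\begin{equation}\label{E}
E_a:=dt_a\wedge\Theta_a(u_a)=0,\qquad E^j_a:=\res_{\xi=u_a}Q^j=0,
\end{equation}
where $a=0,\dots,n$ and $j=1,\dots,m$. Each left-hand side is an $(m+2)$-form.
It is linear and homogeneous in the differentials of the fields, and its
coefficients depend only on the fields. When $t_0,\dots,t_n$ are coordinates on
$M$, we speak of the {\it hierarchy} $E(m,n)$.

{\bf Theorem 1.} For nondegenerate data the following conditions are equivalent:

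(a) near every point with $\xi\ne u_0,\dots,u_n$ the linear system
\begin{equation}\label{lax}
d\psi\wedge\Omega=0
\end{equation}
has $m+1$ independent solutions;

(b) $\lambda^j\wedge\Omega=0$ and $d\lambda^j\wedge\Omega=0$ for all $j$;

(c) equations (\ref{E}) hold.

\noindent In this case $\ker\Omega$ extends to a foliation $\cF$ of codimension
$m+1$ on $\cC$, nowhere tangent to the fibres of $\pi$. Each hypersurface
$\xi=u_a$ is a union of leaves, and $t_a$ is constant on each of these leaves.

{\bf Proof.} (a)$\Rightarrow$(b). The form $\Omega$ is proportional to
$d\psi_0\wedge\dots\wedge d\psi_m$, and its contraction with $\partial_\xi$ is
$\Lambda$. So each $\lambda^j$ is a combination of $d\psi_0,\dots,d\psi_m$, and
(b) follows.

(b)$\Leftrightarrow$(c). We have
$-\lambda^j\wedge\Omega=\lambda^j\wedge\Theta=\lambda^j\wedge\Theta_a$. By
(\ref{per}) this form has weight $\eta+\eta_j$. Its poles are simple, with
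residues $w^j_aE_a$. Hence the first half of (b) is equivalent to $E_a=0$ for
all $a$.

Assume this. Away from the poles we can then write locally
$\Theta=\nu\wedge\Lambda$ with a horizontal 1-form $\nu$, so that
$$\Omega=\mu\wedge\Lambda,\qquad \mu=d\xi-\nu .$$
Modulo $\mu$ we have $d\lambda^j\equiv d_M\lambda^j+\nu\wedge\lambda^j_\xi$.
Therefore $d\lambda^j\wedge\Omega=\mu\wedge Q^j$. Thus $Q^j$ is the contraction
of $d\lambda^j\wedge\Omega$ with $\partial_\xi$, and it has weight
$\eta+\eta_j$. Consider the second expression in (\ref{Q}). The form in
parentheses is $z^{-1}dw^j_a\wedge dt_a+O(1)$. Since $dt_a\wedge\Lambda_a=0$,
the first term has at most a simple pole. The coefficient of $z^{-2}$ in the
second term is $w^j_aE_a=0$. So $Q^j$ has only simple poles, and it vanishes if
and only if all $E^j_a$ do.

(b)$\Rightarrow$(a). By the Frobenius theorem it remains to prove that
$d\mu\wedge\Omega=0$. Write $d\mu\wedge\Omega=\mu\wedge K$ with $K$ horizontal.
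The form $\nu$ is unique modulo the $\lambda^j$. By (b), the product
$d\mu\wedge\Omega$ does not depend on its choice. Hence $K$ is defined and
holomorphic for all $\xi$ outside the poles, and it has weight $\eta$.

Near $u_a$ the regular form $\Theta_a$ is divisible by each of the forms
(\ref{frame}). So $\Theta_a=\sigma\wedge z\Lambda$ with $\sigma$ regular and
horizontal, and we may take $\mu=dz-z\sigma$. Then
$$d\mu\wedge\Omega=-\,d\sigma\wedge\mu\wedge z\Lambda$$
is regular at $z=0$. Thus $K$ is entire of weight $\eta$, so $K=0$.

Near $z=0$ the foliation is given by
$dz-z\sigma=\tilde\lambda^1=\dots=\tilde\lambda^m=0$. At $z=0$ the first two
forms are $dz$ and $w^1_adt_a$. This proves the last assertions. $\blacksquare$

{\bf Proposition 2.} For $m=1$ and $w_a=e^{2\pi iv_a}$, system (\ref{E}) is (\ref{m1}).

{\bf Proof.} Here $\Lambda_a=w_adt_a$, and by (\ref{Th}) the form $E_a$ is the
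first line of (\ref{m1}). By (\ref{Q}), the coefficient of $dt_a\wedge dt_b$ in
$E^1_a$ is
$$w_b\Phi_{ab}\,dw_a-w_a\,d(w_b\Phi_{ab})
+w_aw_b\Big(\Phi'_{ab}\,d(u_a-u_b)-\frac{\partial_\eta\Phi'_{ab}}{2\pi i}\,d\tau\Big),$$
where the prime means $\partial_z$. The terms with $d(u_a-u_b)$ cancel, and the
terms with $d\tau$ cancel by (\ref{heat}). What remains is $2\pi i\,w_a$ times
the coefficient in the second line of (\ref{m1}). $\blacksquare$

{\bf Theorem 2.} Let $M\subset\C^{n+1}$ be a subspace of dimension $m+2$, with
linear coordinates $x_0,\dots,x_m,y$. Consider values of the fields ${\bf u}$
that are nondegenerate on the hyperplane $y=0$. Near such values $E(m,n)$ is
equivalent to a system
\begin{equation}\label{evol}
{\bf u}_y=A_0({\bf u})\,{\bf u}_{x_0}+\dots+A_m({\bf u})\,{\bf u}_{x_m}.
\end{equation}
Its characteristic variety is the dispersion scroll.

{\bf Proof.} On $M$, system (\ref{E}) consists of $(m+1)(n+1)$ scalar equations
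for the same number of fields. We must show that the matrix multiplying
${\bf u}_y$ has zero kernel. Suppose that $d{\bf u}=\dot{\bf u}\,dy$ satisfies
(\ref{E}) at a point. The proof of (b)$\Leftrightarrow$(c) is pointwise, so
$\lambda^j\wedge\Theta=0$ and $Q^j=0$ at that point.

By (\ref{Th}), $\Theta$ is also divisible by $dy$. Hence
$\Theta=F(\xi)\,dy\wedge\Lambda$. By nondegeneracy and Proposition 1, $F$ is
entire and
$$F(\xi+1)=F(\xi),\qquad F(\xi+\tau)=F(\xi)+\dot\tau,\qquad F(u_a)=\dot u_a .$$
So $F$ is constant, and $F(0)=0$ gives $F=0$. Thus $\dot\tau=0$, $\dot u_a=0$
and $\Theta=0$.

Now $Q^j=0$ means that $\dot\lambda^j=\sum_kB^j_k(\xi)\lambda^k$ on $\ker dy$.
The functions $B^j_k$ are entire. Indeed, near $u_a$ the form
$\dot\lambda^j-(\dot w^j_a/w^1_a)\lambda^1$ is regular, so it is a regular
combination of the forms (\ref{frame}). For $j\ne k$ the function $B^j_k$ has
weight $\eta_j-\eta_k$ and therefore vanishes. The function $B^j_j$ has period 1,
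and $B^j_j(\xi+\tau)=B^j_j(\xi)+2\pi i\dot\eta_j$. So it is constant and
$\dot\eta_j=0$. Taking residues we get $\dot w^j_a=B^j_jw^j_a$, which is the zero
tangent vector to $\PP^n$. This proves (\ref{evol}).

The argument applies to every covector $dy\notin\Sigma_x$. Hence the zero set of
the characteristic determinant is a hypersurface contained in $\Sigma_x$. As
$\Sigma_x$ is irreducible of dimension at most $m+1$, they coincide.
$\blacksquare$

{\bf Remark 2.} For system (\ref{evol}), equation (\ref{lax}) is a Lax pair
$X\psi=Y\psi=0$ of vector fields in the variables $x_0,\dots,x_m,y,\xi$. One can
take for $X\psi$ and $Y\psi$ the coefficients of the top-degree forms
$d\psi\wedge dy\wedge\Omega$ and $d\psi\wedge dx_0\wedge\Omega$.

\section{Universality and commutativity of the flows}

Let $\pi:\cC\to M$ be any family of elliptic curves over a neighbourhood of a
point $o\in M$, and put $C=\pi^{-1}(o)$.

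{\bf Definition 2.} An {\it elliptic Lax foliation} of rank $m\ge1$ is an
integrable subbundle $\cF\subset T\cC$ of corank $m+1$ with two properties:

(i) $\cF$ is nowhere tangent to the fibres, so it projects isomorphically onto a
subbundle $\cE\subset\pi^*TM$;

(ii) no nonzero covector at $o$ annihilates $\cE_\xi$ for all $\xi\in C$.

\noindent Its {\it degree} is the degree on $C$ of the rank $m$ bundle
$\cN=\pi^*TM/\cE$.

No equation, coordinates or Hamiltonian structure are assumed here. The bundle
$\cN$ on $C$ is a quotient of a trivial one, and (ii) says that $H^0(\cN^*)=0$.
If $P$ is a nontrivial line bundle of degree zero, then
$\cN^*\otimes P\subset T^*_oM\otimes P$ has no sections either. Denote the degree
by $n+1$. Serre duality and the Riemann--Roch theorem give
\begin{equation}\label{RR}
H^1(\cN\otimes P)=0,\qquad \dim H^0(\cN\otimes P)=n+1\qquad\mbox{for all }P\in{\rm Pic}^0C .
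\end{equation}
Since $\cN$ is globally generated and nontrivial, $n\ge m$.

{\bf Proposition 3.} Choose generic points $p_0,\dots,p_n\in C$ and generic
covectors $\ell_a\in\cN^*_{p_a}$. Let $\cV\subset\cN$ be the sheaf of sections
$s$ such that $\ell_a(s(p_a))=0$ for all $a$. Then
$\cV\cong\cO_{\eta_1}\oplus\dots\oplus\cO_{\eta_m}$, where the $\eta_j$ satisfy
(\ref{adm}).

{\bf Proof.} The bundle $\det\cV=\det\cN(-\sum p_a)$ is a generic element of
${\rm Pic}^0C$. This settles the case $m=1$ and gives $\eta\notin\Gamma$ in
general.

Let $m\ge2$. Let $Y$ be the $m$-dimensional variety of lines in the fibres of
$\cN^*$. Let $B$ be the variety of pairs $b=(P,[s])$ with $P\in{\rm Pic}^0C$ and
$[s]\in\PP H^0(\cN\otimes P)$. By (\ref{RR}), $B$ is smooth and irreducible of
dimension $n+1$. The equation $\ell(s(p))=0$ defines a divisor $Y_b\subset Y$.
The incidence variety
$$I=\{(b,y_0,\dots,y_n):\ y_a\in Y_b\}$$
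has dimension $m(n+1)=\dim Y^{n+1}$. Its fibre over our choice of
$(p_a,\ell_a)$ consists of the pairs $(P,[s])$ with $s\in H^0(\cV\otimes P)$.

A generic section of $\cN$ has no zeros, because $\cN$ is globally generated of
rank at least two. So the pairs with $P\ne\cO$ and $s$ nowhere zero form a dense
open set $B^\circ\subset B$. For $b\in B^\circ$ the divisor $Y_b$ is a projective
bundle over $C$. Hence $I$ is smooth over $B^\circ$, and the condition
$P\cong\det\cN(-\sum p_a)$ defines there a subset of smaller dimension. The part
of $I$ over $B\setminus B^\circ$ also has smaller dimension. A generic fibre of
$I\to Y^{n+1}$ misses both subsets. By Sard's theorem it is finite and reduced.

In particular $H^0(\cV)=0$ and $H^0(\cV\otimes\det\cV)=0$. Since $\deg\cV=0$, the
first equality forces every indecomposable summand of $\cV$ to have degree zero.
By Atiyah's classification \cite{at}, each summand is $F_h\otimes P^{-1}$, where
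$F_h$ is the iterated nontrivial extension of $h$ copies of $\cO$. The fibre is
finite, so the bundles $P$ of different summands are distinct.

Suppose that $h\ge2$ for some summand, and let $s:\cO\to F_h$ be its section.
The obstruction to deforming $s$ along a tangent vector $e\in H^1(\cO)$ to
${\rm Pic}^0C$ is the image of $e$ in $H^1(F_h)$. This image is already zero in
$H^1(F_2)$. The fibre would then be nonreduced. Hence $\cV$ is a sum of distinct
line bundles. The two vanishing statements give
$\eta_j\notin\Gamma$ and $\eta+\eta_j\notin\Gamma$. $\blacksquare$

We use the following theorem of Kodaira \cite{kod}. Let $C$ be a compact
submanifold of a complex manifold $Z$, with normal bundle $\cN$ and
$H^1(\cN)=0$. Then $C$ belongs to a family $\{C_t\}_{t\in T}$ of submanifolds
with smooth base, for which the natural maps $T_tT\to H^0(C_t,\cN_t)$ are
isomorphisms. Every family of submanifolds containing $C$ is locally induced from
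this one.

{\bf Theorem 3.} Every elliptic Lax foliation of rank $m$ and degree $n+1$ is
the pullback, under a map $M\to\C^{n+1}$, of the foliation of a nondegenerate
solution of the hierarchy $E(m,n)$.

{\bf Proof.} {\it Step 1: the space of leaves.} By (i) there is a $C^\infty$
submanifold $Z\subset\cC$ of real dimension $2m+2$ that contains $C$ and is
transverse to $\cF$. The holomorphic first integrals of $\cF$ make $Z$ a complex
manifold. A tubular neighbourhood of $Z$ along the leaves gives a holomorphic
submersion $q:\cC\to Z$ with $\ker dq=\cF$, after we shrink $M$. It embeds each
fibre of $\pi$ in $Z$. The normal bundle of $C$ in $Z$ is $\cN$.

By (\ref{RR}), Kodaira's theorem applies. It gives a family $\cC_T\to T$ with
$\dim T=n+1$, and a map $M\to T$ that induces $\cC$. Since $\cN$ is globally
generated, $\cC_T\to Z$ is a submersion. Its fibres form an elliptic Lax
foliation $\cF_T$, and $\cF$ is the pullback of $\cF_T$.

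{\it Step 2: the times.} Take $p_a,\ell_a$ as in Proposition 3. Choose a germ of
a hypersurface $D_a\subset Z$ transverse to $C$ at $p_a$, so that
$T_{p_a}D_a\cong\cN_{p_a}$. Choose a function on $D_a$ with differential $\ell_a$
at $p_a$. For $t\in T$ put $u_a=C_t\cap D_a$, and let $t_a$ be the value of this
function at $u_a$. At the base point, the common kernel of the $dt_a$ in
$H^0(\cN)$ is $H^0(\cV)=0$. So $t_0,\dots,t_n$ are coordinates on $T$.

{\it Step 3: the fields.} Uniformize $C_t=\C/\Gamma$ so that $u_0=0$. The
covectors $dt_a$ at the points $u_a$ define $\cV_t\subset\cN_t$ as in
Proposition 3. The bundles ${\rm Hom}(\cO_{\eta_j},\cO_{\eta_k})$ with $j\ne k$
have no cohomology. Hence each summand of $\cV$ deforms uniquely to a subbundle
of $\cV_t$, and $\cV_t=\bigoplus_j\cO_{\eta_j(t)}$ holomorphically in $t$.

The components of the map $T_tT\otimes\cO\to\cN_t\subset\cV_t(\sum u_a)$ are
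horizontal 1-forms $\lambda^j$ of weight $\eta_j$. They have at most simple poles
at the $u_a$, and their residues at $u_a$ vanish on $\ker dt_a$. So they have the
form (\ref{lam}), which defines $w^j$. The data are nondegenerate, because the
map onto $\cN_t$ is surjective and $\det\cN_t=\det\cV_t(\sum u_a)$.

{\it Step 4: the equations.} By (i), near any point of $\cC_T$ there is a regular
horizontal form $\nu$ such that $d\xi-\nu$ annihilates $\cF_T$. The product
$\nu\wedge\Lambda$ does not depend on the choice of $\nu$. It satisfies
(\ref{per}), since $\cF_T$ is invariant under $\Gamma$. The hypersurface
$\xi=u_a$ is the preimage of $D_a$, so it is a union of leaves. This means that
$\nu(u_a)\wedge\Lambda_a=du_a\wedge\Lambda_a$. By Proposition 1,
$\nu\wedge\Lambda=\Theta$. Hence $\cF_T=\ker\Omega$, and Theorem 1 gives
(\ref{E}). $\blacksquare$

{\bf Remark 3.} Suppose that $\dim M=n+1$ and that no nonzero vector lies in all
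$\cE_\xi$. Then the map in Theorem 3 is a change of coordinates. For instance,
(\ref{m1}) with $n=2$ describes all elliptic Lax foliations in dimension three
whose dispersion curve is a smoothly embedded plane cubic. It plays for cubics
the role that the Manakov--Santini system plays for conics \cite{dfk}.

{\bf Theorem 4.} Let $W\subset\C^{n+1}$ be a subspace of dimension $m+1$.
Arbitrary nondegenerate fields near a point of $W$ extend uniquely to a solution
of the hierarchy $E(m,n)$. Thus the $n-m$ flows (\ref{evol}) transverse to $W$
commute, and the general solution depends on $(m+1)(n+1)$ arbitrary functions of
$m+1$ variables.

{\bf Proof.} By Theorem 2 all transverse derivatives are determined by the data,
which gives uniqueness.

All $(m+2)$-forms vanish on $W$. So the data solve $E(m,n)$ on $M=W$, and
Theorem 1 gives a foliation $\cF$. The forms $\lambda^j$ identify $\cN$ with the
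sheaf of those sections of $\bigoplus_j\cO_{\eta_j}(\sum u_a)$ whose residue at
each $u_a$ is proportional to $(w^1_a,\dots,w^m_a)$. For $p_a=u_a$ and
$\ell_a=dt_a$ we get $\cV=\bigoplus_j\cO_{\eta_j}$. In particular $H^1(\cN)=0$,
which is (ii), and the degree is $n+1$.

By Theorem 1, the hypersurfaces $\xi=u_a$ and the functions $t_a$ on them descend
to $Z$. Use them in Step 2 of the proof of Theorem 3. The map $W\to T$ is then
the inclusion $W\subset\C^{n+1}$. The fields of Step 3 restrict to the given
ones, because the splitting of $\cV_t$ is unique. $\blacksquare$

\section{Elliptic pseudopotentials as hyperplane sections}

We first restate the construction of \cite{os2}. Let $\eta$ be given by
(\ref{hyp}). Put $s_0=-s_1-\dots-s_n$ and
$$h=e^{-2\pi ir\xi}\prod_{a=0}^n\theta(\xi-u_a)^{-s_a}.$$
The shift $\xi\to\xi+1$ multiplies $h$ by a constant, and $\xi\to\xi+\tau$
multiplies it by a constant times $e^{-2\pi i\eta}$. Let $g_0,\dots,g_n$ be a
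basis of elliptic hypergeometric functions, and let $P_\alpha=P_n(g_\alpha,\xi)$
be the corresponding potentials. By their definition and
\cite[Proposition 4]{os2},
\begin{equation}\label{dP}
dP_\alpha=h\sum_{a=0}^nG_{a\alpha}(u_1,\dots,u_n,\tau)\,\varphi_a .
\end{equation}
Up to nonzero factors independent of $\alpha$, the entry $G_{0\alpha}$ is
$s_0g_\alpha$, and $G_{a\alpha}$ is $g_{\alpha,u_a}$ for $a\ge1$.\footnote{In the
arXiv version of \cite{os2} the term of $S_n$ containing $g$ should have the
opposite sign, as the leading terms at $\xi=0$ show. We use only the shape of
(\ref{dP}).} If $s_0\ne0$, the matrix $G$ is invertible for generic values of the
fields, by \cite[Proposition 1]{os2}.

Let $k$ be the defect and $l=n-k\ge2$. The independent variables are
$x_0,\dots,x_l$. Put
$$\zeta_\alpha=dx_\alpha\quad(\alpha\le l),\qquad
\sigma_a=\sum_{\alpha=0}^nG_{a\alpha}\zeta_\alpha,\qquad
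\omega=\sum_{\alpha=0}^nP_\alpha\zeta_\alpha,$$
where $\zeta_{l+1},\dots,\zeta_n$ are determined by
$\sigma_{l+1}=\dots=\sigma_n=0$. This requires
$\Delta=\det(G_{b\alpha})_{b,\alpha>l}\ne0$. By Cramer's rule, the coefficients of
$dx_0,\dots,dx_l$ in $\omega$ are the potentials $P_{n,k}$ of \cite{os2}. The
{\it hierarchy of defect} $k$ is their compatibility condition. Together with the
conservation laws that it implies \cite[Proposition 6]{os2}, it reads
\begin{equation}\label{OS}
d\omega\wedge d\omega=0,\qquad d\zeta_\alpha=0 .
\end{equation}
The three-dimensional systems of \cite{os2} are the restrictions of (\ref{OS}) to
three of the variables.

Throughout this section $s_0,s_{l+1},\dots,s_n$ are nonzero. We work near values
of the fields at which (\ref{adm}) holds, $G$ is regular and invertible, and
$\Delta\ne0$.

Let $S=\sum_{a\le l}\Phi(\xi-u_a,\eta)\sigma_a$, and define $\Theta$ by (\ref{Th})
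with $\sigma_a$ in place of $\Lambda_a$. By (\ref{dP}),
\begin{equation}\label{hat}
\widehat\Omega:=\sum_\alpha dP_\alpha\wedge\zeta_\alpha
=h\sum_{a\le l}\varphi_a\wedge\sigma_a=h\,(d\xi\wedge S-\Theta).
\end{equation}
Compute the pole of $h^{-1}d\widehat\Omega$ at $\xi=u_b$, $b>l$, from the first
and from the last expression. The comparison gives
$$s_b\big(du_b\wedge S(u_b)-\Theta(u_b)\big)=\sum_{\alpha>l}G_{b\alpha}\,d\zeta_\alpha .$$
So the equations $d\zeta_\alpha=0$ are equivalent to
\begin{equation}\label{inv}
du_b\wedge S(u_b)=\Theta(u_b),\qquad b=l+1,\dots,n .
\end{equation}
We call a function $u$ an {\it invariant section} if the hypersurface $\xi=u$ is a
union of leaves. For the foliation $\ker\widehat\Omega$, equations (\ref{inv}) say
exactly that the $u_b$ are invariant sections.

{\bf Theorem 5.} Up to a change of independent variables, the solutions of the
hierarchy of defect $k$ are exactly the solutions of the hierarchy $E(1,n-k)$,
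taken with $k$ invariant sections $u_{n-k+1},\dots,u_n$, that satisfy (\ref{hyp}).
In particular, the hierarchy of defect 0 is system (\ref{m1}) with the single
constraint (\ref{hyp}).

{\bf Proof.} Take a solution of (\ref{OS}). Then $\widehat\Omega=d\omega$ is closed
and decomposable, so its kernel is integrable. Near $u_a$, $a\le l$, we have
$zh^{-1}\widehat\Omega=dz\wedge\sigma_a+O(z)$. So the foliation extends across
$z=0$, is tangent to this hypersurface, and induces on it the distribution
$\ker\sigma_a$. This distribution is therefore integrable, and $\sigma_a=w_adt_a$
for some functions $w_a,t_a$. The forms $\sigma_0,\dots,\sigma_l$ are independent,
so $t_0,\dots,t_l$ are coordinates. Now (\ref{hat}) reads $\widehat\Omega=h\Omega$.
Theorem 1 gives $E(1,l)$, and (\ref{inv}) gives the invariant sections.

Conversely, take a solution of the hierarchy $E(1,l)$ with invariant sections, and
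assume (\ref{hyp}). The multivalued form $h\Omega$ then has constant multipliers.
By integrability, locally $d(h\Omega)=\chi\wedge h\Omega$. The restriction of
$\chi$ to $\cF\cong\cE$ is uniquely defined and single-valued. Near any $u_a$,
$0\le a\le n$, the form $h\Omega$ is a constant power of $z$ times a regular
nonvanishing form. The restriction of $dz/z$ to $\cF$ is regular, because $z=0$ is
a union of leaves. So $\chi$ defines a holomorphic section of $\cE^*$ on each curve.

Consider the exact sequence
$$0\to\cN^*\to T^*_xM\otimes\cO\to\cE^*\to0 .$$
The induced map $H^1(\cN^*)\to T^*_xM\otimes H^1(\cO)$ is Serre dual to the
isomorphism $T_xM\to H^0(\cN)$. Hence $H^0(\cE^*)=T^*_xM$, and we may take for
$\chi$ a 1-form on $M$. Differentiating $d(h\Omega)=\chi\wedge h\Omega$ we get
$d\chi\wedge\Omega=0$. Therefore $d\chi\wedge dt_a=0$ for all $a$. There are at
least three times, so $d\chi=0$. Write $\chi=-d\log c$. Then $ch\Omega$ is closed.

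Put $\sigma_a=cw_adt_a$ for $a\le l$, $\sigma_b=0$ for $b>l$, and
$\zeta=G^{-1}\sigma$. By (\ref{dP}), $ch\Omega=\sum dP_\alpha\wedge\zeta_\alpha$.
As this form is closed, $\sum P_{\alpha,\xi}\,d\zeta_\alpha=0$. The functions
$P_{\alpha,\xi}$ of $\xi$ are linearly independent, so $\zeta_\alpha=dx_\alpha$
for some functions $x_\alpha$. Since $\Delta\ne0$, the functions $x_0,\dots,x_l$
are coordinates. Finally $d\omega=ch\Omega$ is decomposable, so (\ref{OS}) holds.
$\blacksquare$

{\bf Theorem 6.} Consider the hierarchy of defect $k$, or its three-dimensional
system in the variables $x_0,x_1,x_2$. Assume that at the origin the form $S$ is
nondegenerate on the $(x_0,x_1)$-plane, and that $S(u_b)(\partial_{x_0})\ne0$ for
all $b>l$. (Both conditions hold after a generic linear change of
$x_0,\dots,x_l$.) Then the solutions are in one-to-one correspondence with the
following arbitrary data:
$$\tau,u_1,\dots,u_{n-k}\ \mbox{ on the $(x_0,x_1)$-plane},\qquad
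u_{n-k+1},\dots,u_n\ \mbox{ on the $x_0$-axis}.$$
Thus for every $k\le n-2$ the general solution depends on $n+1-k$ functions of two
variables and $k$ functions of one variable.

{\bf Proof.} The form $\Theta$ contains only the differentials of
$\tau,u_1,\dots,u_l$. So on the plane, (\ref{inv}) is a Cauchy--Kovalevskaya system
for $u_{l+1},\dots,u_n$. Hence the data determine all the fields on the plane.

{\it Uniqueness.} Equations (\ref{OS}) imply $S\wedge\Theta=0$ and (\ref{inv}).
Both are linear and homogeneous in the derivatives of the fields. Restrict them to
the variables $x_0,x_1,y$, where $y$ is one of $x_2,\dots,x_l$, and substitute
$d{\bf u}=\dot{\bf u}\,dy$. As in the proof of Theorem 2, the first equation gives
$\dot\tau=\dot u_1=\dots=\dot u_l=0$ and $\Theta=0$. Then (\ref{inv}) gives
$\dot u_b=0$. So all $y$-derivatives are expressed through derivatives along the
plane, and the solution is unique.

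{\it Existence.} Let $M$ be the plane, with the fields found above. By (\ref{inv})
the form $\widehat\Omega$ is closed over $M$. In dimension two we can always write
$\sigma_a=w_adt_a$. This gives a nondegenerate solution of $E(1,l)$ on $M$ with
$\widehat\Omega=h\Omega$. As in the proof of Theorem 4, we construct the surface
$Z$ and extend this solution to a solution of the hierarchy on $T\supset M$. The
invariant sections $u_b$ project to curves $D_b\subset Z$, and so they extend to
invariant sections over $T$.

The form $\widehat\Omega$ is closed and has kernel $\cF$. It therefore descends to a
2-form on $Z\setminus\bigcup_{a=0}^nD_a$ with constant multipliers. Its pullback to
$\cC_T$ is closed and equals $H\cdot h\Omega$ for some function $H$, with $H=1$ over
$M$. Along each hypersurface $\xi=u_a$, the pullback and $h\Omega$ are the same power
of $z$ times regular nonvanishing forms. So $H$ is an entire function of $\xi$
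without zeros. Comparing multipliers, we see that $H$ has weight
$$\delta=s_1u_1+\dots+s_nu_n+r\tau+\eta_0-\eta,$$
where $\eta$ is now the extended field. Hence $H_\xi/H$ is independent of $\xi$ and
lies in $2\pi i\Z$. It vanishes over $M$, so it vanishes everywhere. It follows that
$\delta$ is an integer, and so $\delta=0$.

Thus (\ref{hyp}) holds on $T$. The last paragraph of the proof of Theorem 5, with
$c=H$, gives a solution of (\ref{OS}). Its forms $\zeta_\alpha$ restrict on $M$ to
the original ones, so it has the prescribed data. $\blacksquare$

{\bf Remark 4.} By Theorem 4, the hierarchy $E(1,n-k)$ has $2(n+1-k)$ arbitrary
functions of two variables, twice the number in Theorem 6. One relation can remove
half of them because (\ref{hyp}) is imposed at all times and is not preserved by the
flows in general.

\section{Hydrodynamic reductions and (1+1)-dimensional systems}

In this section $m=1$. For reductions of the rational Manakov--Santini hierarchy see
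\cite{pcc}. Let the fields and the points $\xi_1,\dots,\xi_N$ be functions of
$r^1,\dots,r^N$, with generic values and with $\partial_\alpha\tau\ne0$. Here
$\partial_\alpha=\partial/\partial r^\alpha$. Put
$$f_\alpha(\xi)=\rho(\xi_\alpha-\xi)-\rho(\xi_\alpha),\qquad
\kappa_{\alpha\beta}=-\frac{\rho'(\xi_\alpha-\xi_\beta)}{2\pi i},$$
$$F_\alpha=\frac{\partial_\alpha\tau}{2\pi i}\,f_\alpha,\qquad
J_\alpha=\partial_\alpha\eta\,f_\alpha .$$
The elliptic Gibbons--Tsarev system of \cite{os2} is
\begin{equation}\label{GT}
\partial_\alpha\xi_\beta=F_\alpha(\xi_\beta),\qquad
\partial_\alpha\partial_\beta\tau=2\kappa_{\alpha\beta}\,\partial_\alpha\tau\,\partial_\beta\tau
\quad(\alpha\ne\beta),\qquad \partial_\alpha u_a=F_\alpha(u_a).
\end{equation}
It is in involution, and its solutions depend on $2N$ functions of one variable
\cite[Section 5]{os2}. We add the equations
\begin{equation}\label{GT2}
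\partial_\alpha\partial_\beta\eta=\kappa_{\alpha\beta}
(\partial_\alpha\tau\,\partial_\beta\eta+\partial_\beta\tau\,\partial_\alpha\eta)
\quad(\alpha\ne\beta),\qquad \partial_\alpha\log w_a=J_\alpha(u_a).
\end{equation}

{\bf Proposition 4.} System (\ref{GT}), (\ref{GT2}) is in involution, and its
solutions depend on $3N$ functions of one variable. Every function (\ref{hyp})
solves the equation for $\eta$.

{\bf Proof.} The operator $\nabla_\alpha=\partial_\alpha+F_\alpha\partial_\xi$
commutes with the shifts by $\Gamma$, because
$F_\alpha(\xi+\tau)=F_\alpha(\xi)+\partial_\alpha\tau$. For $\alpha\ne\beta$ we have
\begin{equation}\label{Df}
\nabla_\alpha f_\beta=\kappa_{\alpha\beta}\,\partial_\alpha\tau\,(f_\alpha-f_\beta).
\end{equation}
Indeed, both sides are elliptic, have the same simple poles at $\xi_\alpha$ and
$\xi_\beta$, and vanish at $\xi=0$.

By (\ref{Df}), any solution of $\partial_\alpha u=F_\alpha(u)$ satisfies the linear
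equation for $\eta$. So do $\tau$ and the constants, which proves the last assertion.

A compatibility condition of the equation for $\eta$ is a linear relation between
$\partial_\alpha\eta,\partial_\beta\eta,\partial_\gamma\eta$, with coefficients
independent of $\eta$. It holds for $\eta=u$, and the value of $u$ at a given point
is arbitrary. The functions $f_\alpha,f_\beta,f_\gamma$ have different poles and are
linearly independent. Hence all the coefficients vanish.

Finally, (\ref{GT2}) and (\ref{Df}) give
\begin{equation}\label{DJ}
\nabla_\alpha J_\beta=\kappa_{\alpha\beta}
(\partial_\alpha\tau\,\partial_\beta\eta\,f_\alpha+\partial_\beta\tau\,\partial_\alpha\eta\,f_\beta)
=\nabla_\beta J_\alpha .
\end{equation}
At $\xi=u_a$ this is the compatibility condition for $w_a$. The values of $\eta$ on
the coordinate axes are the $N$ additional functions. $\blacksquare$

{\bf Theorem 7.} Take a solution of (\ref{GT}), (\ref{GT2}) and put
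$\lambda_a(\xi)=w_a\Phi(\xi-u_a,\eta)$. The systems
\begin{equation}\label{red}
r^\alpha_{t_a}=V^\alpha_a\,r^\alpha_{t_0},\qquad
V^\alpha_a=\frac{\lambda_a(\xi_\alpha)}{\lambda_0(\xi_\alpha)},\qquad a=1,\dots,n,
\end{equation}
are semi-Hamiltonian and commute. Each of their common solutions gives a solution of
(\ref{m1}).

{\bf Proof.} Let $b_\alpha(\xi)$ be the function of weight $\eta$ whose only pole is
$\xi_\alpha$, with the same principal part there as $F'_\alpha-J_\alpha$. We claim that
\begin{equation}\label{Dl}
\nabla_\alpha\lambda_a+(F'_\alpha-J_\alpha)\lambda_a=b_\alpha(\xi)\,\lambda_a(\xi_\alpha).
\end{equation}
The left-hand side has weight $\eta$, because
$J_\alpha(\xi+\tau)=J_\alpha(\xi)+2\pi i\,\partial_\alpha\eta$. It equals
$\partial_\alpha\lambda_a+(F_\alpha\lambda_a)'-J_\alpha\lambda_a$. At $u_a$ its double
pole cancels by (\ref{GT}), and its simple pole cancels by (\ref{GT2}). At $\xi_\alpha$
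it has the same principal part as the right-hand side. This proves (\ref{Dl}).

Set $\xi=\xi_\beta$ in (\ref{Dl}) and use
$F'_\alpha(\xi_\beta)=\frac12\partial_\alpha\log\partial_\beta\tau$. We obtain
$$\frac{\partial_\alpha V^\beta_a}{V^\alpha_a-V^\beta_a}
=\partial_\alpha\log\Big(\lambda_0(\xi_\beta)\sqrt{\partial_\beta\tau}\Big)-J_\alpha(\xi_\beta).$$
The right-hand side does not depend on $a$, so the flows commute \cite{ts}. By
(\ref{DJ}), its derivative in $r^\gamma$ is symmetric in $\alpha,\gamma\ne\beta$. This
is the semi-Hamiltonian property.

Put $\lambda=\sum_a\lambda_adt_a$. On a solution of (\ref{red}) the form $dr^\alpha$ is
proportional to $\lambda(\xi_\alpha)$. Let $\nu=\sum_\alpha F_\alpha\,dr^\alpha$. Then
$\nu\wedge\lambda$ has no poles at the $\xi_\alpha$. Moreover $\nu(u_a)=du_a$ and
$\nu(\xi+\tau)=\nu(\xi)+d\tau$. By Proposition 1, $\Omega=(d\xi-\nu)\wedge\lambda$.
Modulo $d\xi-\nu$ we have $d\lambda\equiv\sum_\alpha dr^\alpha\wedge\nabla_\alpha\lambda$,
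and by (\ref{Dl}) this form is divisible by $\lambda$. So condition (b) of Theorem 1
holds. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{os2} A.V. Odesskii, V.V. Sokolov, Integrable pseudopotentials related to
elliptic curves, arXiv:0810.3879.

\bibitem{os1} A.V. Odesskii, V.V. Sokolov, Integrable pseudopotentials related to
generalized hypergeometric functions, arXiv:0803.0086.

\bibitem{kr} I.M. Krichever, The $\tau$-function of the universal Whitham hierarchy,
matrix models and topological field theories, Comm. Pure Appl. Math. 47 (1994), 437--475.

\bibitem{o1} A. Odesskii, A simple construction of integrable Whitham type hierarchies,
arXiv:1306.6366.

\bibitem{o2} A. Odesskii, Integrable structures of dispersionless systems and
differential geometry, arXiv:1609.08969.

\bibitem{sz} A. Savchenko, A. Zabrodin, Integrable hierarchies with zero dispersion and
elliptic curves, arXiv:2606.01354.

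\bibitem{ms} S.V. Manakov, P.M. Santini, The Cauchy problem on the plane for the
dispersionless Kadomtsev--Petviashvili equation, JETP Lett. 83 (2006), 462--466.

\bibitem{bog} L.V. Bogdanov, On a class of multidimensional integrable hierarchies and
their reductions, arXiv:0810.2397.

\bibitem{bk} L.V. Bogdanov, B.G. Konopelchenko, Projective differential geometry of
multidimensional dispersionless integrable hierarchies, arXiv:1310.0203.

\bibitem{dfk} M. Dunajski, E.V. Ferapontov, B. Kruglikov, On the Einstein--Weyl and
conformal self-duality equations, arXiv:1406.0018.

\bibitem{fk} E.V. Ferapontov, B. Kruglikov, Involutive scroll structures on solutions of
4D dispersionless integrable hierarchies, arXiv:2503.10897.

\bibitem{gt} J. Gibbons, S.P. Tsarev, Reductions of the Benney equations, Phys. Lett. A
211 (1996), 19--24.

\bibitem{fkh} E.V. Ferapontov, K.R. Khusnutdinova, On integrability of (2+1)-dimensional
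quasilinear systems, Comm. Math. Phys. 248 (2004), 187--206.

\bibitem{kr2} I.M. Krichever, Vector bundles and Lax equations on algebraic curves,
Comm. Math. Phys. 229 (2002), 229--269.

\bibitem{pen} R. Penrose, Nonlinear gravitons and curved twistor theory, Gen. Rel. Grav.
7 (1976), 31--52.

\bibitem{hit} N.J. Hitchin, Complex manifolds and Einstein's equations, Lecture Notes in
Math. 970, Springer, 1982, 73--99.

\bibitem{kry} W. Kry\'nski, Deformations of dispersionless Lax systems, arXiv:2212.11013.

\bibitem{at} M.F. Atiyah, Vector bundles over an elliptic curve, Proc. London Math. Soc.
(3) 7 (1957), 414--452.

\bibitem{kod} K. Kodaira, A theorem of completeness of characteristic systems for analytic
families of compact submanifolds of complex manifolds, Ann. of Math. 75 (1962), 146--162.

\bibitem{pcc} M.V. Pavlov, J.H. Chang, Y.T. Chen, Integrability of the Manakov--Santini
hierarchy, arXiv:0910.2400.

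\bibitem{ts} S.P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The
generalized hodograph method, Math. USSR Izv. 37 (1991), 397--419.

\end{thebibliography}

\end{document}
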